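\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}
\newenvironment{pf}{\medskip\noindent{\em Proof: }}{\qed\medskip}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\vol}{\operatorname{vol}}
\numberwithin{equation}{section}

\begin{document}

\title[Tame base change and motivic zeta functions]{Tame base change and motivic zeta functions: independence of the base field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field with algebraically closed residue field $k$ of characteristic $p>0$. The motivic zeta function of a smooth rigid $K$-variety records its weak N\'eron models over all tame extensions of $K$. We show that every such function is a finite combination of zeta functions over any other complete discretely valued field with residue field $k$. This is a transfer principle between mixed and equal characteristic for a fixed prime $p$. It requires no hypothesis on $p$, on the ramification of $K$, or on the existence of regular models.

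It follows that the rationality problem for motivic zeta functions over $W(k)[1/p]$ is equivalent to the one over $k((t))$. We deduce that log resolution over $k$ alone would give rationality in mixed characteristic, in every dimension and with arbitrary wild ramification.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. By a \emph{base field} we mean the fraction field $K$ of a complete discrete valuation ring $R$ with residue field $k$. We choose a uniformizer $\pi$, and normalize the valuation by $v(\pi)=1$. Let $\NN'$ be the set of positive integers prime to $p$. The finite tame extensions of $K$ are the fields $K(d)=K(\pi^{1/d})$ with $d\in\NN'$. We write $R(d)$ for their valuation rings, and $X(d)$ for the base change to $K(d)$ of a $K$-variety $X$.

\subsection{N\'eron models in the tame tower}
Edixhoven \cite{Ed} described the behaviour of the N\'eron model of an abelian variety along the tower $K(d)$ by finitely many real numbers, the jumps. For Jacobians, Halle \cite{Ha} computed them, under some hypotheses, from a regular model of the curve with strict normal crossings. His answer involves only the combinatorics of the special fiber. In particular it is the same in mixed and in equal characteristic, and the jumps are rational. He asked what can be said beyond Jacobians, where one has no such model to work with.

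The corresponding invariant of a general variety is its motivic zeta function. Let $X$ be a smooth, separated and quasi-compact rigid $K$-variety of pure dimension $n$, and let $\omega$ be a \emph{gauge form}, that is, a nowhere vanishing $n$-form on $X$. Following Loeser and Sebag \cite{LS}, put
$$ \int_X|\omega|=\LL^{-n}\sum_C\,[C]\,\LL^{-\mathrm{ord}_C\omega}\in\MM_k, $$
where $C$ runs over the components of the special fiber of a weak N\'eron model of $X$. Here $\MM_k$ is the Grothendieck ring of $k$-varieties up to universal homeomorphism, with the class $\LL$ of the affine line inverted. The \emph{motivic zeta function} is
$$ Z_{X,\omega}(T)=\sum_{d\in\NN'}\Big(\int_{X(d)}|\omega|\Big)T^d $$
(see \cite{NS}, \cite{HN1}). If $X$ is an abelian variety, its coefficients are, up to powers of $\LL$, the classes of the special fibers of the N\'eron models of all the $X(d)$.

The basic problem is whether this series is rational. This is known in residue characteristic zero \cite{NS}, in the presence of a log smooth model \cite{BN}, and for tamely ramified abelian varieties \cite{HN1}. Wildly ramified Jacobians are treated in \cite{HN2}. Overkamp and Vanni \cite{OV} have recently proved that the jumps are rational for unirational groups and for abelian varieties with potentially totally multiplicative reduction. For a general variety in mixed characteristic, the available methods need a resolution of an \emph{arithmetic} scheme, as in the theorem of Cossart and Piltant in dimension three \cite{CP}.

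\subsection{Independence of the base field}
We prove that a form of the independence observed in \cite{Ha} holds for all smooth varieties. By a \emph{domain} over $K$ we mean an affinoid given by finitely many inequalities
\begin{equation}\label{domain}
B=\{\,y=(y_1,\ldots,y_m)\;:\;v(y_i)\geq a_i,\quad v(F_l(y))\geq b_l\,\},
\end{equation}
with $a_i,b_l\in\mathbb{Q}$ and $F_l\in K[y_1,\ldots,y_m]$. It carries the gauge form $dy=dy_1\wedge\cdots\wedge dy_m$.

\begin{thm}\label{main}
Let $K$ and $K'$ be base fields, of the same or of different characteristics. Let $X$ be a smooth, separated and quasi-compact rigid $K$-variety of pure dimension, with a gauge form $\omega$. Then there are finitely many domains $B_i$ over $K'$, integers $\alpha_i\geq0$ and signs $\varepsilon_i$ such that
$$ Z_{X,\omega}(T)=\sum_i\varepsilon_i\,\LL^{\alpha_i}\,Z_{B_i,dy}(T). $$
If $X$ is affinoid and $\Omega^1_X$ is free, a single domain $B$ suffices. In this case, for every $d\in\NN'$ we have
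$$ \int_{X(d)}|\omega|=\LL^{\alpha}\int_{B(d)}|dy|, $$
and $X$ has a point over $K(d)$ if and only if $B$ has a point over $K'(d)$.
\end{thm}

Thus the $\ZZ[\LL^{\pm1}]$-module spanned by all motivic zeta functions over $K$ depends only on $k$. The essential point is that $B$ and $\alpha$ do not depend on $d$.

The usual transfer principles do not apply in this situation. That of Cluckers and Loeser \cite{CL} needs $p$ to be large compared with the equations. Deligne's close fields \cite{De} need $v(p)$ to be large compared with the precision at which the equations are read, and tilting \cite{Sz} needs infinite wild ramification. Theorem \ref{main} allows $p=2$, $K=W(k)[1/2]$ and any $X$.

\subsection{Rationality}
By Theorem \ref{main}, if all motivic zeta functions over one base field are rational, then the same is true over every base field (Corollary \ref{equiv}). We also find that the rationality problem over $W(k)[1/p]$ contains the rationality problem for the prime-to-$p$ part of the motivic Igusa zeta function of an arbitrary polynomial over $k$.

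In the other direction, we show in Theorem \ref{rational} that log resolution for ideals on affine spaces over $k$ implies rationality over every base field. No functoriality is needed, and no condition on the centers of blow-ups. This last result is conditional: we do not prove resolution in characteristic $p$, and so we do not obtain unconditional rationality. A proof of resolution has been announced in \cite{Ti}. Perry and Schreieder \cite{PS}, who sketch a proof for large $p$, report the release of a Lean proof for all $p$. We have not checked these proofs or their exact scope, and we do not use them. Theorem \ref{main} and Corollary \ref{equiv} are unconditional.

\subsection{Method}
In Section \ref{volumes} we replace $X$ by tubular neighbourhoods in affine spaces. This reduces the theorem to counting solutions of fixed polynomial congruences in $R(d)/\pi^N$. For $N=1$ this ring is $k[s]/(s^d)$, whatever $K$ is. The problem is therefore to lower $N$ to $1$ uniformly in $d$.

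This is possible because, for $d$ prime to $p$, the \emph{same} element $t=s^d$ is a $p$-basis of all the fields $k((s))$ in the tame tower of $k((t))$. In Section \ref{digits} we use this $p$-basis to give coordinates on the Cohen ring of $k((s))$. In these coordinates, congruences in $R(d)$ become polynomial inequalities over $k((t))$, and volumes change by an explicit factor. In Section \ref{depth} we use the $p$-basis once more, to trade precision for additional variables.

Coordinates on Cohen rings attached to a $p$-basis are classical. They were used by Schoeller \cite{Sc}, and they underlie the relatively perfect Greenberg transform of Bertapelle and Suzuki \cite{BS}, which is the closest earlier construction known to us. What we add is their compatibility with integrality and with motivic volume along the whole tame tower. The tubular neighbourhoods are those of Kiehl \cite{Ki}, and the computation on a log resolution in Section \ref{ratsection} follows Denef and Loeser \cite{DL}.

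\section{Volumes and tubes}\label{volumes}

\subsection{}\label{density}
Let $W=W(k)$, and write $[c]\in W$ for the Teichm\"uller lift of $c\in k$. Let $M$ be a $W$-module of finite length $\ell$, for instance a $k$-vector space. Choose a composition series and elements $g_1,\ldots,g_\ell$ generating its quotients. Then $(c_i)\mapsto\sum[c_i]g_i$ is a bijection $k^\ell\to M$.

We call a map between such modules \emph{algebraic} if, in these coordinates, it is given by polynomials in $p$-power roots of the variables. Addition, multilinear maps and changes of coordinates are algebraic (cf.~\cite{Gr}). So it makes sense to speak of a Zariski closed subset $Z\subseteq M$, and $Z$ has a class in $\MM_k$. We call $[Z]\LL^{-\ell}$ the \emph{density} of $Z$.

\begin{lemma}\label{densitylemma}
Let $\phi:M\to M'$ be either a surjective $W$-linear map, or a bijective algebraic map between modules of the same length. Then a closed subset $Z\subseteq M'$ and its preimage $\phi^{-1}(Z)$ have the same density.
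\end{lemma}
\begin{pf}
In the first case, choose a composition series through the kernel. Then $\phi$ is a coordinate projection. In the second case, after composing with a power of Frobenius, $\phi^{-1}(Z)\to Z$ becomes a morphism of varieties which is bijective on $k$-points. Such a morphism is a universal homeomorphism over each piece of a suitable stratification of its target.
\end{pf}

\subsection{}
Put $\pi_d=\pi^{1/d}$. We give the lattice $\Lambda=\prod_i\pi_d^{r_i}R(d)\subset K(d)^m$ the volume $\LL^{-\sum r_i}$. Suppose that $S\subseteq\Lambda$ is the preimage of a closed subset of $\Lambda/\pi^\lambda\Lambda$. We define $\vol S$ as the density of that subset, multiplied by $\vol\Lambda$. This does not depend on the choices. It applies to the set of $K(d)$-points of a domain $B$, whose volume we denote by $\vol_d(B)$.

We write $D(a)$ for the disc $\{v(y)\geq a\}$, so that
\begin{equation}\label{disc}
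\vol_d(D(a))=\LL^{-\lceil da\rceil}.
\end{equation}
A product of domains is a domain, and $\vol_d$ is multiplicative.

We use the following standard properties of the integral of a gauge form (\cite{LS}, Section 4, and \cite{CNS}, Chapter 7).
\begin{enumerate}
\item It satisfies inclusion--exclusion for finite covers by quasi-compact open subspaces, and it is multiplicative for products.
\item It is unchanged when $\omega$ is multiplied by a function of absolute value $1$. Over $K(d)$, multiplying $\omega$ by $\pi$ multiplies the integral by $\LL^{-d}$.
\item For a domain $B$ we have $\int_{B(d)}|dy|=\vol_d(B)$. This is the change of variables formula, applied to the coordinates $y_i$ on a weak N\'eron model.
\end{enumerate}

\begin{prop}\label{tube}
Let $X$ be a smooth $K$-affinoid of pure dimension $n$ with $\Omega^1_X$ free, and let $\omega$ be a gauge form. Then there are integers $r$ and $N>0$, and polynomials $F_l\in R[y_1,\ldots,y_m]$, such that the domain
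\begin{equation}\label{tubeeq}
B=\{\,v(y_i)\geq0,\quad v(F_l(y))\geq N\,\}
\end{equation}
is isomorphic to the product of $X$ with a polydisc, and such that
$$ \int_{X(d)}|\omega|=\LL^{rd}\vol_d(B)\qquad\text{for all }d\in\NN'. $$
\end{prop}
\begin{pf}
Write $\mathcal{O}(X)=K\langle y_1,\ldots,y_m\rangle/I$. The conormal sequence splits, so $I/I^2\oplus\mathcal{O}(X)^n$ is free. After adding $n+1$ variables that map to zero, we may assume that $I/I^2$ is free of rank $c=m-n\geq1$. Choose $F_1,\ldots,F_c\in I$ giving a basis. After multiplying $F_1$ by a lift of a unit of $\mathcal{O}(X)$, we have
\begin{equation}\label{leray}
\omega\wedge dF_1\wedge\cdots\wedge dF_c=\pm\, dy\qquad\text{along }X.
\end{equation}
By Nakayama's lemma there is an $h\in1+I$ with $hI\subseteq(F_1,\ldots,F_c)$. Add one more variable $z$ and the equation $hz-1$. This preserves (\ref{leray}), and we may now assume that $I=(F_1,\ldots,F_c)$.

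The Jacobian matrix of $F=(F_1,\ldots,F_c)$ has a right inverse over $\mathcal{O}(X)$. Lift it to a matrix $Q$ over $K\langle y\rangle$. Let $B_N$ be the part of the unit polydisc where $v(F_l)\geq N$ for all $l$. For $N$ large, Hensel's lemma gives a unique small solution $\zeta\in\mathcal{O}(B_N)^c$ of
$$ F(y-Q(y)\zeta)=0. $$
Hence we get a retraction $\rho(y)=y-Q(y)\zeta$ of $B_N$ onto $X$. Conversely, for $(u,w)\in X\times D(N)^c$, consider the equations $y=u+Q(y)\zeta$ and $F(y)=w$. Their linearization at $(y,\zeta)=(u,0)$ is invertible over $\mathcal{O}(X)$. For $N$ large they therefore have a unique solution close to $(u,0)$ over $X\times D(N)^c$. By uniqueness, the two constructions are inverse to each other. So
$$ (\rho,F):B_N\longrightarrow X\times D(N)^c $$
is an isomorphism.

By (\ref{leray}), the ratio of $dy$ and $\rho^*\omega\wedge dF_1\wedge\cdots\wedge dF_c$ equals $\pm1$ on $X$. After increasing $N$, it has absolute value $1$ on $B_N$. It follows that
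$$ \int_{B_N(d)}|dy|=\LL^{-cNd}\int_{X(d)}|\omega|. $$
Finally, $B_N$ does not change if we replace the $F_l$ by sufficiently close polynomials. We clear their denominators and increase $N$ accordingly.
\end{pf}

\section{Digits in the Cohen ring}\label{digits}

In this section we pass from mixed characteristic to the field $K^\flat=k((t))$. We write $K^\flat(d)=k((s))$ with $t=s^d$, so that $v(s)=1/d$.

\subsection{}
Tameness enters through the following lemma.

\begin{lemma}\label{pbasis}
Let $q$ be a power of $p$, and let $d\in\NN'$. Every $y\in k((s))$ can be written uniquely as $y=\sum_{j=0}^{q-1}t^jx_j^q$ with $x_j\in k((s))$, and
$$ v(y)=\min_j\,\big(j+qv(x_j)\big). $$
Moreover, $\sum_{j=0}^{q-1}\lfloor dj/q\rfloor=(d-1)(q-1)/2$, and
\begin{equation}\label{correction}
\LL^{-(d-1)(q-1)/2}=\LL^{q-1}\vol_d\Big(\prod_{j=1}^{q-1}D(j/q)\Big).
\end{equation}
\end{lemma}
\begin{pf}
The integers $dj$, for $0\leq j<q$, represent each class modulo $q$ exactly once. So the non-zero terms $t^jx_j^q$ have distinct valuations. This gives the formula for $v(y)$, and the uniqueness. Existence follows because $k((s))$ has degree $q$ over its subfield of $q$-th powers.

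For the same reason, the fractional parts of the numbers $dj/q$ add up to $(q-1)/2$, which gives the sum. For $0<j<q$ we have $\lceil dj/q\rceil=\lfloor dj/q\rfloor+1$, so (\ref{correction}) follows from (\ref{disc}).
\end{pf}

\subsection{}
Fix an integer $n\geq1$. Put $W_n=W/p^nW$, and
$$ A=W_n[[s]]\subset C=W_n((s)),\qquad t=s^d\in A. $$
For $0\leq i<n$ let $q_i=p^{n-1-i}$, and let
$$ \Delta=\{(i,j)\;:\;0\leq i<n,\quad 0\leq j<q_i\}. $$
If $P$ is any $W_n$-algebra and $x\in P/pP$, we put
$$ \langle x\rangle_i=p^i\,\tilde x^{\,q_i}\in P, $$
where $\tilde x$ is a lift of $x$. This does not depend on the lift, since $\tilde x^{\,q_i}$ is well defined modulo $p^{n-i}$. Define
$$ \Phi:k((s))^\Delta\longrightarrow C,\qquad\Phi(x)=\sum_{(i,j)\in\Delta}t^j\langle x_{ij}\rangle_i. $$

\begin{lemma}\label{bijection}
The map $\Phi$ is bijective. We have $\Phi(x)\in A$ if and only if $v(x_{ij})\geq-j/q_i$ for all $(i,j)\in\Delta$.
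\end{lemma}
\begin{pf}
The terms with first index $i$ lie in $p^iC$. The class of their sum in $p^iC/p^{i+1}C=k((s))$ is $\sum_jt^jx_{ij}^{q_i}$. Bijectivity follows from Lemma \ref{pbasis}, by induction on $i$.

If $v(x_{ij})\geq-j/q_i$, choose a lift of $x_{ij}$ with the same order in $s$. This shows that $t^j\langle x_{ij}\rangle_i\in A$. Conversely, suppose that $\Phi(x)\in A$, and that the inequalities hold for all first indices smaller than $i$. Subtracting the corresponding terms leaves an element of $A\cap p^iC=p^iA$. Hence $\sum_jt^jx_{ij}^{q_i}\in k[[s]]$, and Lemma \ref{pbasis} gives the inequalities for the index $i$.
\end{pf}

We call the $x_{ij}$ the \emph{digits} of $\Phi(x)$. The next lemma says that the rules for computing with digits do not involve $d$.

\begin{lemma}\label{polynomial}
Let $G\in W_n[t^{\pm1}][y_1,\ldots,y_m]$. There are polynomials $G_{ij}$ over $k[t^{\pm1}]$ in $m|\Delta|$ variables, independent of $d$, with the following property. If $x$ is the list of the digits of $y_1,\ldots,y_m\in C$, then the digits of $G(y_1,\ldots,y_m)$ are the $G_{ij}(x)$.
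\end{lemma}
\begin{pf}
Regard $t$ and the entries of $x$ as indeterminates. Let $P=W_n[t^{\pm1}][x]$ and $\bar P=P/pP$. The last ghost component induces a ring homomorphism
$$ w:W_n(\bar P)\longrightarrow P,\qquad(g_0,\ldots,g_{n-1})\longmapsto\sum_i\langle g_i\rangle_i. $$
Let $V$ be the Verschiebung, and put $\Theta_i=\sum_{j\in\ZZ}t^jw(V^iW_n(\bar P))$. Then $\Theta_0$ is a subring of $P$, and $\Theta_n=0$. Since $k$ is perfect, $w(W_n(k))=W_n$. So $\Theta_0$ contains $W_n[t^{\pm1}]$. It also contains the expressions of $y_1,\ldots,y_m$ in terms of their digits, and therefore it contains $G(y_1,\ldots,y_m)$.

The group $\Theta_i/\Theta_{i+1}$ is generated by the elements $t^j\langle g\rangle_i$ with $j\in\ZZ$ and $g\in\bar P$. Modulo $\Theta_{i+1}$, these are additive in $g$. Moreover $t^{q_i}\langle g\rangle_i=\langle tg\rangle_i$. So every element of $\Theta_i$ is congruent modulo $\Theta_{i+1}$ to a sum $\sum_{0\leq j<q_i}t^j\langle g_j\rangle_i$. By induction on $i$ we get an identity
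$$ G(y_1,\ldots,y_m)=\sum_{(i,j)\in\Delta}t^j\langle G_{ij}\rangle_i $$
in $P$, with $G_{ij}\in\bar P$. Now apply the homomorphism $P\to C$ that sends $t$ to $s^d$ and the variables $x$ to lifts of the given digits.
\end{pf}

\subsection{}
We now compare volumes. Because of the carries, $\Phi$ is not compatible with a truncation at a single power of $t$. It is compatible with the ideals
$$ \mathfrak{a}_\lambda=\sum_{i=0}^{n-1}p^i\,t^{q_i\lambda}A,\qquad\lambda\geq1. $$
Let $\Lambda\subset k((s))^\Delta$ be the lattice given by $v(x_{ij})\geq-j/q_i$, so that $\Phi(\Lambda)=A$.

\begin{lemma}\label{measure}
The modules $\Lambda/t^\lambda\Lambda$ and $A/\mathfrak{a}_\lambda$ have the same length, and $\Phi$ induces a bijective algebraic map $\Lambda/t^\lambda\Lambda\to A/\mathfrak{a}_\lambda$.
\end{lemma}
\begin{pf}
For $x\in\Lambda$, write $x_{ij}=s^{-\lfloor dj/q_i\rfloor}u_{ir}$, where $r$ is the remainder of $dj$ modulo $q_i$, and $u_{ir}\in k[[s]]$. Then
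$$ \Phi(x)=\sum_{i=0}^{n-1}\sum_{r=0}^{q_i-1}s^r\langle u_{ir}\rangle_i. $$

We first check that $\langle u\rangle_i$ modulo $\mathfrak{a}_\lambda$ depends only on $u$ modulo $t^\lambda$. For $\tilde u,z\in A$, the difference $p^i(\tilde u+t^\lambda z)^{q_i}-p^i\tilde u^{q_i}$ is a sum of multiples of the elements $p^i\binom{q_i}{l}t^{\lambda l}$, with $1\leq l\leq q_i$. Let $p^h$ be the largest power of $p$ dividing $l$, and put $i'=n-1-h$. Then $p^i\binom{q_i}{l}$ is divisible by $p^{i'}$, and $l\geq p^h=q_{i'}$. So all these elements lie in $\mathfrak{a}_\lambda$, and the induced map is well defined. It is algebraic, as one sees by lifting the coefficients of the $u_{ir}$ to their Teichm\"uller representatives.

The ideal $\mathfrak{a}_\lambda$ is generated by monomials in $p$ and $s$, and the $q_i$ are decreasing. Hence the $i$-th graded piece of the $p$-adic filtration on $A/\mathfrak{a}_\lambda$ is $k[[s]]/(t^{q_i\lambda})$. Both modules therefore have length $d\lambda\sum_iq_i$. On the $i$-th graded piece, the digits with first index $i$ give the map
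$$ \big(k[[s]]/(t^\lambda)\big)^{q_i}\longrightarrow k[[s]]/(t^{q_i\lambda}),\qquad(u_r)\longmapsto\sum_rs^ru_r^{q_i}. $$
This is bijective because $k$ is perfect. The lemma follows by induction on $i$.
\end{pf}

\begin{prop}\label{transfer}
Suppose that $K$ has characteristic zero, and let $B$ be a domain of the form (\ref{tubeeq}). There are a domain $B^\flat$ over $K^\flat$ and an integer $\alpha\geq0$ such that, for all $d\in\NN'$,
$$ \vol_d(B)=\LL^\alpha\vol_d(B^\flat), $$
and $B(K(d))$ is empty if and only if $B^\flat(K^\flat(d))$ is empty.
\end{prop}
\begin{pf}
Let $E(t)\in W[t]$ be the minimal polynomial of $\pi$. It is an Eisenstein polynomial of degree $e=v(p)$, and $R(d)=W[[s]]/(E(s^d))$. After multiplying the $F_l$ by a power of $\pi$, we may assume that $N=en$ for some $n\geq1$. We use the notation above for this $n$. Then
$$ R(d)/\pi^NR(d)=A/E(t)A. $$
Thus $\vol_d(B)$ is the density of the set $Z$ of common zeros of the $F_l$ in $(A/E(t)A)^m$.

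Lift $F_l$ modulo $p^n$ to a polynomial $\tilde F_l\in W_n[t][y]$. Since $E\equiv t^e$ modulo $p$, the element $E$ is a \emph{unit} of $W_n[t^{\pm1}]$. So $G_l=\tilde F_l/E$ is a polynomial over $W_n[t^{\pm1}]$, independent of $d$. The preimage of $Z$ in $A^m$ is
$$ \tilde Z=\{\,y\in A^m\;:\;G_l(y)\in A\ \text{ for all }l\,\}. $$
Let $G_{l,ij}$ be the polynomials attached to $G_l$ by Lemma \ref{polynomial}. Let $B_1$ be the domain over $K^\flat$, in variables $x_{h,ij}$ with $1\leq h\leq m$ and $(i,j)\in\Delta$, defined by
$$ v(x_{h,ij})\geq-j/q_i,\qquad v(G_{l,ij}(x))\geq-j/q_i. $$
By Lemma \ref{bijection}, $\Phi$ maps $B_1(K^\flat(d))$ bijectively onto $\tilde Z$.

Take $\lambda\geq en$. Then $t^\lambda\in E(t)A$, and so $\mathfrak{a}_\lambda\subseteq E(t)A$. The set $B_1(K^\flat(d))$ is the preimage of $Z$ under
$$ \Lambda^m\longrightarrow(\Lambda/t^\lambda\Lambda)^m\stackrel{\Phi}{\longrightarrow}(A/\mathfrak{a}_\lambda)^m\longrightarrow(A/E(t)A)^m. $$
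By Lemmas \ref{densitylemma} and \ref{measure}, taking preimages under the last two maps preserves density. Hence $\vol_d(B_1)=(\vol\Lambda)^m\vol_d(B)$. By Lemma \ref{pbasis},
$$ \vol\Lambda=\prod_{i=0}^{n-1}\LL^{(d-1)(q_i-1)/2}. $$
By (\ref{correction}), we have $(\vol\Lambda)^{-m}=\LL^\alpha\vol_d(D)$, where $\alpha=m\sum_i(q_i-1)$ and $D$ is a polydisc independent of $d$. We take $B^\flat=B_1\times D$.
\end{pf}

\begin{ex}
Let $p=2$, $R=W$, $\pi=2$ and $n=2$. An element of $C$ has three digits,
$$ y=\tilde x_0^2+t\tilde x_1^2+2\tilde x_2, $$
and it lies in $A$ if and only if $v(x_0)\geq0$, $v(x_1)\geq-1/2$ and $v(x_2)\geq0$. Here $E=t-2$ and $1/E=t^{-1}+2t^{-2}$. The digits of $y/E$ are
$$ x_1,\qquad x_0/t,\qquad(x_0^2+tx_1^2+tx_2)/t^2. $$
So, for every odd $d$, the congruence $y\equiv0$ modulo $4$ in $R(d)$ becomes the system
$$ v(x_1)\geq0,\qquad v(x_0)\geq1/2,\qquad v(x_0^2+tx_1^2+tx_2)\geq2 $$
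over $k((t^{1/d}))$. Its set of solutions has volume $\LL^{-(d+1)/2}\LL^{-d}$. Dividing by $\vol\Lambda=\LL^{(d-1)/2}$, we recover the volume $\LL^{-2d}$ of $4R(d)$.
\end{ex}

\section{Lowering the depth}\label{depth}

It remains to pass from $K^\flat$ to an arbitrary base field.

\begin{dfn}
Let $B$ be a domain, presented as in (\ref{domain}), with all $F_l\neq0$. For $F=\sum_Ic_Iy^I$, put
$$ v_a(F)=\min_I\Big(v(c_I)+\sum_ia_iI_i\Big). $$
We say that $B$ has \emph{depth at most} $\delta$ if $b_l-v_a(F_l)\leq\delta$ for all $l$.
\end{dfn}

\begin{prop}\label{lower}
Let $B$ be a domain over $K^\flat$. There are a domain $B'$ over $K^\flat$ of depth at most $1$ and an integer $\alpha\geq0$ such that, for all $d\in\NN'$,
$$ \vol_d(B)=\LL^\alpha\vol_d(B'), $$
and $B(K^\flat(d))$ is empty if and only if $B'(K^\flat(d))$ is empty.
\end{prop}
\begin{pf}
Choose a power $q$ of $p$ such that $B$ has depth at most $q$. Substitute
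$$ y_i=\sum_{j=0}^{q-1}t^jx_{ij}^q, $$
and put $a'_{ij}=(a_i-j)/q$. Then $F_l(y)$ becomes a polynomial in the $x_{ij}^q$, whose value under $v_{a'}$ is at least $v_a(F_l)$. Expand its coefficients by Lemma \ref{pbasis}, with $d=1$. This gives polynomials $F_{lj}\in K^\flat[x]$ such that
$$ F_l(y)=\sum_{j=0}^{q-1}t^jF_{lj}(x)^q,\qquad j+q\,v_{a'}(F_{lj})\geq v_a(F_l). $$
Let $B_1$ be the domain defined by
$$ v(x_{ij})\geq a'_{ij},\qquad v(F_{lj}(x))\geq(b_l-j)/q, $$
where we omit the $F_{lj}$ that are zero. Since
$$ (b_l-j)/q-v_{a'}(F_{lj})\leq(b_l-v_a(F_l))/q\leq1, $$
it has depth at most $1$.

Fix $d\in\NN'$. Let $\Lambda$ and $\Lambda'$ be the lattices over $k[[s]]$ given by $v(y_i)\geq a_i$ and by $v(x_{ij})\geq a'_{ij}$. By Lemma \ref{pbasis}, the substitution is an additive bijection $\Lambda'\to\Lambda$. It carries $B_1(K^\flat(d))$ onto $B(K^\flat(d))$, and $t^\lambda\Lambda'$ onto $t^{q\lambda}\Lambda$. The induced map of quotients is algebraic, and both quotients have length $mqd\lambda$. By Lemma \ref{densitylemma},
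$$ \vol_d(B)/\vol\Lambda=\vol_d(B_1)/\vol\Lambda'. $$
Put $r_i=\lceil da_i\rceil$. The integers $r_i-dj$ run through all classes modulo $q$, so
$$ \sum_{j=0}^{q-1}\lceil da'_{ij}\rceil=\sum_{j=0}^{q-1}\Big\lceil\frac{r_i-dj}{q}\Big\rceil=r_i-\frac{(d-1)(q-1)}{2}. $$
Hence $\vol_d(B)=\LL^{-m(d-1)(q-1)/2}\vol_d(B_1)$. By (\ref{correction}) we can take $\alpha=m(q-1)$, and for $B'$ the product of $B_1$ with a polydisc.
\end{pf}

A domain of depth at most $1$ can be read over any base field.

\begin{prop}\label{depthone}
Let $B$ be a domain of depth at most $1$ over $K^\flat$, and let $K'$ be a base field with valuation ring $R'$ and uniformizer $\pi'$. Replace each non-zero coefficient $ct^r+(\text{higher terms})$ of the $F_l$, where $c\in k^\times$, by $[c]\pi'^r$. Let $B'$ be the domain over $K'$ defined by these polynomials and the same $a_i$ and $b_l$. Then $\vol_d(B)=\vol_d(B')$ for all $d\in\NN'$, and $B(K^\flat(d))$ is empty if and only if $B'(K'(d))$ is empty.
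\end{prop}
\begin{pf}
On the polydisc $v(y_i)\geq a_i$, the higher terms of the coefficients change $F_l(y)$ by an element of valuation at least $v_a(F_l)+1\geq b_l$. So we can discard them without changing $B$.

Write $y_i=s^{\lceil da_i\rceil}z_i$, and let $r_l=\lceil d\,v_a(F_l)\rceil$. Then $H_l(z)=s^{-r_l}F_l(y)$ is a polynomial in $z$ whose coefficients are monomials $cs^h$ with $h\geq0$. The set $B(K^\flat(d))$ consists of the $z\in k[[s]]^m$ such that, for every $l$, the order of $H_l(z)$ in $s$ is at least $\lceil db_l\rceil-r_l$. This integer is at most $d$. So the condition is one on $z$ modulo $s^d$, and it is expressed in the ring $k[s]/(s^d)$.

The same description holds for $B'$, with $\pi'^{1/d}$ in place of $s$ and $[c]$ in place of $c$. The isomorphism
$$ k[s]/(s^d)\cong R'(d)/\pi'R'(d),\qquad s\mapsto\pi'^{1/d},\quad c\mapsto[c], $$
identifies the two sets of solutions.
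\end{pf}

\medskip\noindent{\em Proof of Theorem \ref{main}: }
Suppose first that $X$ is affinoid and that $\Omega^1_X$ is free. Proposition \ref{tube} replaces $X$ by a domain of the form (\ref{tubeeq}), at the cost of a factor $\LL^{rd}$. If $K$ has characteristic $p$, then $K\cong K^\flat$. Otherwise, we pass to $K^\flat$ by Proposition \ref{transfer}. We absorb the factor $\LL^{rd}$ by taking the product with the disc $D(-r)$. Propositions \ref{lower} and \ref{depthone} then produce a domain over $K'$. The remaining factors are non-negative powers of $\LL$ independent of $d$, and each step preserves the existence of a point over the tame extension of degree $d$.

In general, cover $X$ by finitely many affinoids on which $\Omega^1_X$ is free. As $X$ is separated, their intersections are affinoids with the same property. The theorem follows by inclusion--exclusion. \qed

\section{Rationality}\label{ratsection}

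\subsection{}
We call a power series \emph{rational} over $\MM_k$ if it lies in the $\MM_k$-algebra generated by $T$ and the series $(1-\LL^aT^b)^{-1}$, with $a\in\ZZ$ and $b>0$. We define rationality over the dimensional completion $\widehat{\MM}_k$ in the same way.

For a polynomial $f\in k[y_1,\ldots,y_m]$, let $\mathcal{X}_d(f)$ be the set of $y\in k[[s]]^m$ such that $f(y)\equiv s^d$ modulo $s^{d+1}$. The series
$$ Z_f(T)=\sum_{d\in\NN'}\vol(\mathcal{X}_d(f))\,T^d $$
is, up to normalization, the prime-to-$p$ part of the motivic Igusa zeta function of $f$.

\begin{cor}\label{equiv}
Suppose that, for one base field, $Z_{B,dy}(T)$ is rational for every domain $B$. Then the following statements hold, over the same coefficient ring.
\begin{enumerate}
\item The series $Z_{X,\omega}(T)$ is rational for every pair $(X,\omega)$ as in Theorem \ref{main}, over every base field.
\item The series $Z_f(T)$ is rational for every polynomial $f$ over $k$.
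\end{enumerate}
\end{cor}
\begin{pf}
The first statement is immediate from Theorem \ref{main}. For the second, consider the domain
$$ B_f=\{\,v(y_i)\geq0,\quad v(f(y)-t)\geq2\,\} $$
over $K^\flat$. Let $\Sigma\cong k^{d-1}$ be the set of polynomials $\sigma=s+c_2s^2+\cdots+c_ds^d$. Since $d$ is prime to $p$, the map $\sigma\mapsto\sigma^d$ is a bijection from $\Sigma$ onto $s^d+s^{d+1}k[[s]]$ modulo $s^{2d}$. Hence $(\sigma,y)\mapsto y\circ\sigma$ is a bijection
$$ \Sigma\times B_f(K^\flat(d))\longrightarrow\mathcal{X}_d(f), $$
and it induces a bijective morphism on the truncations modulo $s^{2d}$. It follows that $Z_f(T)=\LL^{-1}Z_{B_f,dy}(\LL T)$, which is rational by the first statement.
\end{pf}

\subsection{}
We finally show that a hypothesis on varieties over $k$ suffices for rationality over all base fields. It is used only in Theorem \ref{rational}.

\begin{ass}\label{LR}
For every non-zero ideal $\mathfrak{b}$ on an affine space $\mathbb{A}^M_k$, there is a proper birational morphism $\rho:Y\to\mathbb{A}^M_k$, with $Y$ smooth, such that $\mathfrak{b}\mathcal{O}_Y$ is invertible, and such that its zero divisor and the relative canonical divisor of $\rho$ are supported on one divisor with strict normal crossings.
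\end{ass}

We say that the assumption holds in the \emph{strong form} if $\rho$ can be chosen to be an isomorphism outside the zero locus of $\mathfrak{b}$.

\begin{thm}\label{rational}
Suppose that Assumption \ref{LR} holds. Let $K$ be any base field, and let $X$ be a smooth, separated and quasi-compact rigid $K$-variety of pure dimension.
\begin{enumerate}
\item For every gauge form $\omega$ on $X$, the series $Z_{X,\omega}(T)$ is rational over $\widehat{\MM}_k$. If the assumption holds in the strong form, it is rational over $\MM_k$.
\item The set of $d\in\NN'$ such that $X(K(d))\neq\emptyset$ is eventually periodic.
\end{enumerate}
\end{thm}
\begin{pf}
Cover $X$ by affinoids on which $\Omega^1_X$ is free. By Theorem \ref{main}, it is enough to treat a domain $B$ over $K^\flat$. Rescaling the variables by powers of $t$ only replaces $T$ by $\LL^cT$ for some integer $c$. We may also truncate the coefficients and clear denominators. After including the $y_i$ among the $F_l$, we may therefore assume that
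$$ B=\{\,v(y_i)\geq0,\quad v(F_l(t,y))\geq b_l\,\},\qquad F_l\in k[t,y],\quad b_l\geq0. $$
Choose an integer $D>0$ with $Db_l\in\ZZ$ for all $l$. Consider the ideals $\mathfrak{b}_l=(F_l^D,t^{Db_l})$ on $\mathbb{A}^{m+1}_k$.

Let $\mathcal{X}_d$ be the set of arcs $(\tau,y)\in k[[s]]^{m+1}$ such that $\tau\equiv s^d$ modulo $s^{d+1}$, and such that $\mathfrak{b}_l$ has order $Db_ld$ along $(\tau,y)$ for all $l$. The last condition says that $F_l(\tau,y)$ has order at least $db_l$. For $d\in\NN'$, there is a unique $\sigma\in s+s^2k[[s]]$ with $\tau=\sigma^d$. The arc $(\tau,y)$ lies in $\mathcal{X}_d$ if and only if $y\circ\sigma^{-1}\in B(K^\flat(d))$. On sufficiently long truncations, this identifies $\mathcal{X}_d$ with the product of $s^d+s^{d+1}k[[s]]$ and $B(K^\flat(d))$. Hence
$$ \vol(\mathcal{X}_d)=\LL^{-d-1}\vol_d(B). $$

Apply Assumption \ref{LR} to $\mathfrak{b}=(t)\prod_l\mathfrak{b}_l$. Each factor of $\mathfrak{b}$ becomes invertible on $Y$. Let $E_j$ be the components of the normal crossings divisor. Let $N_j$, $M_{lj}$ and $\nu_j-1$ be the orders along $E_j$ of $t$, of $\mathfrak{b}_l$ and of the Jacobian of $\rho$.

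For a set $J$ of indices, let $E_J^\circ$ be the set of points that lie on $E_j$ exactly for $j\in J$. Consider the arcs on $Y$ centered on $E_J^\circ$ with contact orders $\kappa=(\kappa_j)\in\ZZ_{>0}^J$. Their leading terms form a $\mathbb{G}_m^J$-torsor over $E_J^\circ$, namely the product of the punctured normal bundles of the $E_j$. The condition that $t$ has leading coefficient $1$ defines a closed subvariety $\widetilde E_J$ of this torsor, independent of $\kappa$. The arcs satisfying this condition have volume $[\widetilde E_J]\LL^{-m-1-\sum\kappa_j}$. They map into $\mathcal{X}_d$ if and only if $N\cdot\kappa=d$ and $\kappa$ belongs to
$$ \Gamma_J=\{\,\kappa\in\ZZ_{>0}^J\;:\;M_l\cdot\kappa=Db_l\,(N\cdot\kappa)\ \text{ for all }l,\quad p\nmid N\cdot\kappa\,\}. $$
The change of variables formula for the proper birational morphism $\rho$ is valid in any characteristic (\cite{CNS}, Chapter 6). It gives
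\begin{equation}\label{formula}
Z_{B,dy}(T)=\LL^{-m}\sum_J\,[\widetilde E_J]\sum_{\kappa\in\Gamma_J}\LL^{-\nu\cdot\kappa}(\LL T)^{N\cdot\kappa}
\end{equation}
in $\widehat{\MM}_k[[T]]$.

The set $\Gamma_J$ is defined by rational linear conditions and congruences. It is therefore a finite disjoint union of translates of free submonoids of $\ZZ_{\geq0}^J$ of finite rank. So each inner sum in (\ref{formula}) is a finite sum of monomials multiplied by products of series $(1-\LL^aT^b)^{-1}$, where either $b>0$, or $b=0$ and $a<0$. The factors of the second kind belong to $\widehat{\MM}_k$. This proves rationality over $\widehat{\MM}_k$.

In the strong form of the assumption we can take $N_j>0$ for all $j$. Then each coefficient of (\ref{formula}) is a finite sum over cylinders on which the Jacobian has constant order. So the identity holds over $\MM_k$, and no factor with $b=0$ occurs. This proves (1).

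A non-empty cylinder is not contained in the arc space of a proper closed subvariety. Hence $\mathcal{X}_d$ is non-empty if and only if $d=N\cdot\kappa$ for some $\kappa\in\Gamma_J$ with $\widetilde E_J\neq\emptyset$. These integers form a finite union of translates of submonoids of $\ZZ_{\geq0}$, and such a set is eventually periodic. This proves (2).
\end{pf}

\subsection{Final remarks and comments}
The transfer increases the dimension. A congruence modulo $p^n$ in $m$ variables becomes a system in $m(p^n-1)/(p-1)$ variables. For this reason, resolution in characteristic large compared with the dimension, as in \cite{PS}, cannot be used in place of Assumption \ref{LR}.

Theorem \ref{main} does not preserve the geometric type of $X$. It does not say, for instance, that the zeta function of an abelian variety over $K$ is that of an abelian variety over $K'$. It would be interesting to know for which classes of varieties such a refinement holds.

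Finally, the digit map $\Phi$ commutes with the action of $\boldsymbol{\mu}_d$ on $s$. We therefore expect an equivariant version of Theorem \ref{main}, which would take into account the Galois actions studied in \cite{Ed} and \cite{Ha}. We have not worked this out.

\end{document}
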